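\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\repart}{Re}

\title{Completeness of Floquet solutions for periodic-parabolic
  problems with a generic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider scalar second order parabolic equations with smooth
  time-periodic coefficients on a smooth bounded domain of any
  dimension. We show that the Floquet solutions are complete for a dense
  $G_\delta$ set of smooth potentials. No smallness or spectral gap
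  condition is needed. We also construct smooth scalar equations whose
  Floquet solutions are not complete, so the result does not extend to
  all potentials. For the heat equation with a bounded potential
  $\lambda m$ in dimension at most five, we prove completeness for all
  $\lambda$ outside a set of capacity zero. Our main proof is based on
  the convergence of the period map under a potential with a large
  parameter.
\end{abstract}

\section{Introduction}
We consider the completeness problem in the Floquet theory of parabolic
equations. It arises in the stability theory of periodic motions
\cite{Yu}, and has remained open in more than one space dimension, even
for the heat equation with a periodic potential; see
\cite[Chapter~5]{Ku93} and \cite{Gu,Ku16}.

The equations we look at are of the form
\begin{equation}
  \label{eq:main}
  \begin{aligned}
    \partial_tu+\mathcal A(t)u+m(x,t)u&=0
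    &&\text{in $\Omega\times(0,\infty)$,}\\
    u&=0&&\text{on $\partial\Omega\times(0,\infty)$,}
  \end{aligned}
\end{equation}
where $\Omega$ is a bounded domain in $\mathbb R^N$ or a torus, the
operator
\begin{equation}
  \label{eq:A}
  \mathcal A(t)u:=-\divergence\bigl(D(x,t)\nabla u\bigr)
  +b(x,t)\cdot\nabla u+c(x,t)u
\end{equation}
is elliptic, and all coefficients are $T$-periodic in $t$. A
\emph{Floquet solution} is a solution $e^{-\mu t}\sum_{i=0}^kt^ip_i(x,t)$
with $T$-periodic functions $p_i$. The numbers $\mu$ are the
periodic-parabolic eigenvalues. The Floquet solutions are called
\emph{complete} if their initial values span a dense subspace of
$L^2(\Omega)$.

Positivity always supplies one eigenvalue, the principal one \cite{He}.
The completeness results known to us require one space dimension, large
gaps in the spectrum of an autonomous part, or a time dependence that is
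small or of special form \cite{CLM,Gu,Ku93,LH,Ml}. Completeness is dual
to the absence of superexponentially decaying solutions. Such solutions
are constructed for non-periodic drifts in \cite{Ro}, and excluded for
periodic drifts of high frequency in \cite{AX}. Periodic counterexamples
are known for abstract equations \cite{EZK,Ku93} and for systems
\cite{KZ}. For H\"older coefficients even backward uniqueness may fail
\cite{Mi}.

We show that for smooth scalar equations completeness is generically
true, but false in general. Our main result is
Theorem~\ref{thm:generic}: in every dimension and for every smooth
$\mathcal A(t)$, the Floquet solutions are complete for a dense
$G_\delta$ set of smooth potentials $m$. The counterexamples are in
Theorem~\ref{thm:counter}. They have a time-dependent principal part. If
$\mathcal A(t)=-\Delta$ and $N\leq5$, then Theorem~\ref{thm:capacity}
gives completeness for $\lambda m$, with $m$ any bounded potential and
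$\lambda$ outside a set of capacity zero. We do not decide whether
exceptional potentials actually occur for the Laplacian.

One step of our approach parallels the work of Daners and Thornett \cite{DT} on the
principal eigenvalue for a potential with a large parameter. They
estimate the evolution operator independently of the parameter and show
that the period map converges in operator norm. Spectral information
then passes across the limit. Like them we work with the period
map, but we design the limit first. In Section~\ref{sec:period} we
concentrate the potential in time, so that the limit is the original
period map followed by a multiplication operator of our choice. In
Section~\ref{sec:resolvent} we choose that operator so as to control the
resolvent, adapting an argument of Sj\"ostrand \cite{Sj}. We return to a
finite value of the parameter in Section~\ref{sec:generic}. The last two
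sections contain the result on capacity and the counterexamples.

\section{Convergence of the period map}
\label{sec:period}
We begin by fixing our assumptions. Except in
Section~\ref{sec:capacity}, $\Omega\subseteq\mathbb R^N$ is a bounded
connected open set of class $C^\infty$, or
$\Omega=\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$. In the second case
there is no boundary condition. Let $X$ be the Fr\'echet space of real
functions in $C^\infty(\overline\Omega\times\mathbb R)$ that are
$T$-periodic in $t$. We assume that $m$, $c$ and the entries of $b$ and
$D$ lie in $X$, and that $D$ is symmetric and positive definite. By
$\|\cdot\|$ we mean the norm in the complex space $L^2(\Omega)$ or the
operator norm. Constants $C$ may change from line to line. They may
depend on $\Omega$, $T$ and $\mathcal A$, but never on the parameter $R$
used below.

We write $U_m\colon u(0)\mapsto u(T)$ for the period map of
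\eqref{eq:main}. For $m=0$ we denote the evolution operator by $U(t,s)$
and put $U:=U(T,0)$. Since $m$ can be absorbed into $c$, results on $U$
apply to every $U_m$. They also apply to $U^*$, which is the period map
for the coefficients $D$, $-b$ and $c-\divergence b$ taken at time $-t$.

Solutions are smooth on $\overline\Omega$ for positive times. The
Gaussian bounds for the Green function and its gradient
\cite[Section~IV.16]{LSU} give
\begin{equation}
  \label{eq:smoothing}
  \|U(t,s)\|_{\mathcal L(L^2,C^1)}\leq C(t-s)^{-(N+2)/4}
  \qquad(0\leq s<t\leq T).
\end{equation}
In particular $U$ is compact. By the variation of constants formula
\begin{equation}
  \label{eq:lipschitz}
  \|U_m-U\|\leq C\|m\|_\infty\qquad\text{if $\|m\|_\infty\leq1$.}
\end{equation}

For $R\geq2$ we introduce the cone
\[
  \mathcal C_R(U):=\bigl\{U\phi\colon\phi\in L^2(\Omega),\
  \|U\phi\|\geq e^{-R}\|\phi\|\bigr\}.
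\]
Its elements can be estimated by the classical method of Dirichlet
quotients; see \cite{AN}.

\begin{proposition}
  \label{prop:apriori}
  The operator $U$ is injective. If $f=U\phi\in\mathcal C_R(U)$ and
  $\|f\|=1$, then $\|f\|_{C^1}\leq R^C$ and
  \begin{equation}
    \label{eq:backward}
    \|U(t,0)\phi\|\leq e^{CR(T-t)}\qquad(T/2\leq t\leq T).
  \end{equation}
  Every linear subspace of $\mathcal C_R(U)$ has dimension at most
  $CR^{N/2}$. The singular values of $U$ satisfy
  \begin{equation}
    \label{eq:singular}
    s_i(U)\leq C\exp(-i^{2/N}/C)
  \end{equation}
  with a constant that depends on $c$ only through a bound for
  $\|c\|_\infty$.
\end{proposition}
\begin{proof}
  Let $\phi\neq0$ and $u(t):=U(t,0)\phi$. We write the equation as
  $\dot u+Au=Bu$, where $Au:=u-\divergence(D\nabla u)$ and
  $\|Bu\|^2\leq C\langle Au,u\rangle$. As long as $u(t)\neq0$ put
  $w:=u/\|u\|$ and $Q:=\langle Aw,w\rangle\geq1$. Since $(A-Q)w$ is
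  orthogonal to $w$,
  \begin{equation}
    \label{eq:quotient}
    \dot Q=\langle\dot D\nabla w,\nabla w\rangle-2\|(A-Q)w\|^2
    +2\repart\langle(A-Q)w,Bw\rangle\leq CQ.
  \end{equation}
  Moreover,
  \begin{equation}
    \label{eq:log}
    \frac Q2-C\leq-\frac{d}{dt}\log\|u\|\leq CQ.
  \end{equation}
  Thus $Q$ cannot blow up and $u$ cannot reach zero in finite time.
  Hence $U$ is injective.

  If $f=u(T)\in\mathcal C_R(U)$, then $\int_0^TQ\,dt\leq CR$ by
  \eqref{eq:log}. Hence $Q(s)\leq CR$ for some $s\in(0,T/2)$, and
  \eqref{eq:quotient} gives $Q\leq CR$ on $[T/2,T]$. Now
  \eqref{eq:backward} follows from \eqref{eq:log}. The bound in $C^1$
  follows from \eqref{eq:smoothing} with $t=T$ and $s=T-T/R$.

  We have also shown that $\|\nabla f\|^2\leq CR\|f\|^2$ on
  $\mathcal C_R(U)$. The minimax principle for the Laplacian therefore
  gives the bound on the dimension. If $s_i(U)\geq e^{-R}$, then
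  $\mathcal C_R(U)$ contains a subspace of dimension $i$, which proves
  \eqref{eq:singular}. Only $\|c\|_\infty$ enters into
  \eqref{eq:quotient} and \eqref{eq:log}.
\end{proof}

We now bring in the large parameter. Fix a real function
$\chi\in C_c^\infty(0,1)$ with integral one. For real
$q\in C^\infty(\overline\Omega)$ with $\|q\|_{C^2}\leq1/2$ and for
$\lambda>1/T$ define $m_\lambda\in X$ by
\begin{equation}
  \label{eq:mlambda}
  m_\lambda(x,t):=\lambda\chi\bigl(\lambda(T-t)\bigr)
  \log\bigl(1+q(x)\bigr)\qquad(0\leq t\leq T).
\end{equation}

\begin{theorem}
  \label{thm:limit}
  We have $U_{m_\lambda}\to(1+q)^{-1}U$ in operator norm as
  $\lambda\to\infty$. More precisely, with $C$ independent of $q$ and
  $\lambda$,
  \[
    \|(1+q)U_{m_\lambda}-U\|\leq C\lambda^{-1/2}\|q\|_{C^2}.
  \]
\end{theorem}
\begin{proof}
  Let $u$ solve \eqref{eq:main} with $m=m_\lambda$. Put
  $\sigma(x,t):=\int_0^tm_\lambda(x,s)\,ds$ and $v:=e^\sigma u$. Then
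  $v(0)=u(0)$, $v(T)=(1+q)u(T)$ and
  \[
    \partial_tv+\mathcal A(t)v=\mathcal R(t)v,\qquad
    \mathcal R(t):=\mathcal A(t)-e^\sigma\mathcal A(t)e^{-\sigma}.
  \]
  The operator $\mathcal R(t)$ is of first order, has coefficients
  bounded by $C\|q\|_{C^2}$, and vanishes for $t\leq T-1/\lambda$. The
  energy estimate gives $\|v\|_{L^2((0,T),H^1)}\leq C\|u(0)\|$ uniformly
  in $\lambda$. Hence
  \[
    \|v(T)-Uu(0)\|\leq C\|q\|_{C^2}\int_{T-1/\lambda}^T\|v(t)\|_{H^1}\,dt
    \leq C\lambda^{-1/2}\|q\|_{C^2}\|u(0)\|.\qedhere
  \]
\end{proof}

\section{The limit operator and its resolvent}
\label{sec:resolvent}
We want to choose $q$ so that $1+q-zU$ has no extremely small singular
values at many points of the circle $|z|=e^R$. From \cite{Sj} we take
the use of point masses, and the idea of lifting a fixed proportion of
the small singular values at a time. In \cite{Sj} a symmetry of the
operator makes left and right singular vectors overlap. We have no such
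symmetry and use unique continuation instead. Throughout we set
\[
  S:=\sqrt R\,\log R.
\]
We need the following two-sphere one-cylinder inequality from
\cite{EFV}; see also \cite{Ve}. Here $B_r\subseteq\mathbb R^n$ is the
ball of radius $r$ about zero.

\begin{theorem}[Escauriaza, Fern\'andez, Vessella]
  \label{thm:efv}
  For $n,\Lambda\geq1$ there exist $\rho\in(0,1/2)$ and $C\geq2$ with
  the following property. Let $\Gamma$ be a real symmetric matrix
  function on $B_1\times(-1,0)$ with $\Lambda^{-1}\leq\Gamma\leq\Lambda$
  and Lipschitz constant at most $\Lambda$. If $w\in H^{2,1}$ is real
  and
  $|\partial_tw-\divergence(\Gamma\nabla w)|\leq\Lambda(|w|+|\nabla w|)$
  on that cylinder, then for $0<r\leq\rho$
  \[
    \|w(\cdot\,,0)\|_{L^2(B_\rho)}\leq
    C\|w(\cdot\,,0)\|_{L^2(B_r)}^\theta
    \|w\|_{L^2(B_1\times(-1,0))}^{1-\theta},
    \qquad\theta=\frac1{C\log(1/r)}.
  \]
\end{theorem}

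If $\Omega$ has a boundary, we extend functions in $\mathcal C_R(U)$ and
$\mathcal C_R(U^*)$ by zero. By Proposition~\ref{prop:apriori}, those of
norm one then have supremum norm and Lipschitz constant at most $R^C$.

\begin{lemma}
  \label{lem:product}
  Let $f\in\mathcal C_R(U)$ and $g\in\mathcal C_R(U^*)$ have norm one.
  Then there exists $x\in\Omega$ with $|f(x)g(x)|\geq e^{-CS}$.
\end{lemma}
\begin{proof}
  Write $f=U\phi$ and $u(t):=U(t,0)\phi$. We add a variable, as is
  customary for elliptic eigenfunctions; see \cite{Li}. With
  $\kappa^2:=CR$ as in \eqref{eq:backward} put
  \[
    w(x,y,t):=e^{\kappa y+\kappa^2(t-T)}u(x,t)\qquad(|y|<1).
  \]
  Then $\partial_tw+\mathcal A(t)w-\partial_y^2w=0$, an equation that
  does not involve $R$. By \eqref{eq:backward} the norm of $w$ in
  $L^2\bigl(\Omega\times(-1,1)\times(T/2,T)\bigr)$ is at most
  $Ce^\kappa$. We apply Theorem~\ref{thm:efv} to the real and imaginary
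  parts of $w$ on cylinders of a small fixed size ending at time $T$.
  Since $w(x,y,T)=e^{\kappa y}f(x)$, there is a fixed $r_0\in(0,1/2)$
  such that
  \begin{equation}
    \label{eq:two-balls}
    \|f\|_{L^2(B(x_0,r_0))}\leq
    e^{C\sqrt R}\|f\|_{L^2(B(x_0,r))}^{1/(C\log(1/r))}
    \qquad(0<r\leq r_0)
  \end{equation}
  whenever $x_0$ is at least a given distance from $\partial\Omega$.

  Near $\partial\Omega$ we use finitely many charts of boundary normal
  coordinates for the metric $D(\cdot\,,t)^{-1}$. They depend smoothly
  on $t$, which only contributes bounded first order terms. In these
  coordinates the principal part has no mixed normal and tangential
  derivatives. The odd reflection of $w$ is therefore in $H^{2,1}$ and
  satisfies the differential inequality in Theorem~\ref{thm:efv} with
  the evenly reflected leading coefficients, which are Lipschitz. After
  decreasing $r_0$ we get \eqref{eq:two-balls} for all
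  $x_0\in\overline\Omega$.

  Cover $\overline\Omega$ by finitely many balls $B(x_i,r_0/4)$ with
  $x_i\in\overline\Omega$. On one of them the norm of $f$ is at least
  $1/C$. As $\Omega$ is connected, any two centres are joined by a chain
  of centres with steps at most $r_0/2$. A bounded number of
  applications of \eqref{eq:two-balls} with $r=r_0/2$ gives
  $\|f\|_{L^2(B(x_i,r_0/2))}\geq e^{-C\sqrt R}$ for all $i$. One more
  application shows that
  \begin{equation}
    \label{eq:order}
    \|f\|_{L^2(B(x_0,r))}\geq r^{C\sqrt R}
    \qquad(x_0\in\overline\Omega,\ 0<r\leq r_0).
  \end{equation}
  Finally choose $x_0$ with $|g(x_0)|\geq|\Omega|^{-1/2}$. By the
  Lipschitz bound, $|g|\geq|\Omega|^{-1/2}/2$ on a ball $B(x_0,r)$ with
  $r=R^{-C}\leq r_0$. The claim follows from \eqref{eq:order}.
\end{proof}

\begin{lemma}
  \label{lem:rank}
  Let $F\subseteq\mathcal C_R(U)$ and $G\subseteq\mathcal C_R(U^*)$ be
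  subspaces of dimension $k\geq1$. Then there is a real
  $h\in C^\infty(\overline\Omega)$ with $\|h\|_\infty\leq1$ and
  $\|h\|_{C^j}\leq C_je^{CjS}$ for all $j$, such that the form
  $\langle hf,g\rangle$ on $F\times G$ has at least $k/2$ singular
  values not less than $e^{-CS}$.
\end{lemma}
\begin{proof}
  We choose $x_1,\dots,x_k\in\Omega$ inductively. Let $F_l$ and $G_l$
  consist of the functions in $F$ and $G$ vanishing at $x_1,\dots,x_l$.
  Given $F_{l-1}$ and $G_{l-1}$, we pick a unit vector in each and take
  $x_l$ from Lemma~\ref{lem:product}. Both dimensions then drop by one.
  The norms of evaluation at $x_l$ on $F_{l-1}$ and on $G_{l-1}$ have
  product at least $e^{-CS}$. These norms are attained at unit vectors
  $f_l\in F_{l-1}\ominus F_l$ and $g_l\in G_{l-1}\ominus G_l$.

  In the orthonormal bases $(f_i)$ and $(g_i)$ the matrices $(f_i(x_l))$
  and $(g_i(x_l))$ are triangular. Hence the form
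  \[
    \mathfrak e(f,g):=\sum_{l=1}^kf(x_l)\overline{g(x_l)}
  \]
  has a determinant of modulus
  $\prod_l|f_l(x_l)g_l(x_l)|\geq e^{-C_0Sk}$. By
  Proposition~\ref{prop:apriori} we may assume that its norm is at most
  $e^{C_0S}$. If its singular value number $\lceil k/2\rceil$ is
  $s\leq1$, then $e^{-C_0Sk}\leq e^{C_0Sk/2}s^{k/2}$. Thus at least
  $k/2$ singular values are not less than $e^{-3C_0S}$.

  Let $\eta\geq0$ be a standard mollifier and
  $h_0(x):=\varepsilon^{-N}\sum_l\eta\bigl((x-x_l)/\varepsilon\bigr)$.
  By the Lipschitz bounds, the forms $\langle h_0f,g\rangle$ and
  $\mathfrak e(f,g)$ differ by at most $\varepsilon R^C$ in norm. This
  is less than $e^{-3C_0S}/2$ if $\varepsilon=e^{-CS}$ with $C$ large.
  Then $h:=\varepsilon^Nh_0/(k\|\eta\|_\infty)$ has the required
  properties.
\end{proof}

\begin{theorem}
  \label{thm:resolvent}
  Let $j,L\geq2$ be integers. For every sufficiently large integer $R$
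  there is a real $q\in C^\infty(\overline\Omega)$ with
  $\|q\|_{C^j}\leq e^{-(L-1)R}$ such that
  \[
    \|(1+q-zU)^{-1}\|\leq e^{(L+1)R}
  \]
  for all $z\in\mathbb C$ with $z^M=e^{RM}$, where $M:=R^N$.
\end{theorem}
\begin{proof}
  Denote these points by $z_1,\dots,z_M$. For an operator $Z$ let
  $\nu(Z,\tau)$ be the largest dimension of a subspace on which
  $\|Z\phi\|\leq\tau\|\phi\|$. In (i) and (ii) we assume that $q$ is
  real, $\|q\|_\infty\leq e^{-R}$ and $0<\tau\leq e^{-R}$.

  (i) Fix $l$ and put $Z:=1+q-z_lU$. This is a compact perturbation of
  an operator close to the identity. Hence $Z=W|Z|$ with $W$ unitary,
  and the spectral subspace $\Phi$ of $|Z|$ for $[0,\tau]$ has finite
  dimension $k_l=\nu(Z,\tau)$. Let $\Psi:=W\Phi$. Then $Z$ is the direct
  sum of $Z_0\colon\Phi\to\Psi$ and $Z_1\colon\Phi^\perp\to\Psi^\perp$,
  where $\|Z_0\|\leq\tau$ and $\|Z_1^{-1}\|\leq1/\tau$. In particular
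  \[
    \|z_lU\phi-\phi\|\leq2e^{-R}\|\phi\|,\qquad
    \|\bar z_lU^*\psi-\psi\|\leq2e^{-R}\|\psi\|
  \]
  for $\phi\in\Phi$ and $\psi\in\Psi$. It follows that
  $U\Phi\subseteq\mathcal C_{R+1}(U)$ and
  $U^*\Psi\subseteq\mathcal C_{R+1}(U^*)$, so $k_l\leq CR^{N/2}$.

  Let $h_l$ be given by Lemma~\ref{lem:rank} for these two subspaces,
  with $h_l:=0$ if $k_l=0$. The forms
  $\langle h_lz_lU\phi,\bar z_lU^*\psi\rangle$ and
  $\langle h_l\phi,\psi\rangle$ on $\Phi\times\Psi$ differ by at most
  $5e^{-R}$ in norm, and $S=o(R)$. Thus, for large $R$, the compression
  of $h_l$ to an operator $\Phi\to\Psi$ has at least $k_l/2$ singular
  values not less than $\beta:=e^{-C_1S}$. The constant $C_1>0$ is
  independent of $l$, $q$ and $\tau$.

  (ii) We now treat all $l$ at once. Put
  \[
    a:=\frac{\tau\beta}{16M^2},\qquad
    \tau':=\frac{a\beta}8,\qquad
    p=p_\epsilon:=a\sum_{l=1}^M\epsilon_lh_l
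    \quad\text{for $\epsilon\in\{-1,1\}^M$.}
  \]
  Then $\|p\|_\infty\leq aM\leq\tau/16$. Fix $l$, and denote the blocks
  of $p$ in the decomposition from (i) by $p_{00}$, $p_{01}$, $p_{10}$
  and $p_{11}$. The operator $Z_1':=Z_1+p_{11}$ has an inverse of norm
  at most $2/\tau$, and
  \[
    Z+p=\begin{pmatrix}1&p_{01}Z_1'^{-1}\\0&1\end{pmatrix}
    \begin{pmatrix}Y_\epsilon&0\\0&Z_1'\end{pmatrix}
    \begin{pmatrix}1&0\\Z_1'^{-1}p_{10}&1\end{pmatrix},
  \]
  where $Y_\epsilon:=Z_0+p_{00}-p_{01}Z_1'^{-1}p_{10}$. The outer
  factors have inverses of norm at most $2$. Since $4\tau'<\tau/2$ we
  conclude that
  \begin{equation}
    \label{eq:count}
    \nu(Z+p_\epsilon,\tau')\leq\nu(Y_\epsilon,a\beta/2)\leq k_l.
  \end{equation}

  The last term in $Y_\epsilon$ has norm at most
  $2a^2M^2/\tau=a\beta/8$. Suppose that $\epsilon$ and $\epsilon'$
  differ only in position $l$. Then $Y_\epsilon-Y_{\epsilon'}$ is within
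  $a\beta/4$ of the compression of $\pm2ah_l$, so at least $k_l/2$ of
  its singular values exceed $a\beta$. By Ky Fan's inequality, one of
  $Y_\epsilon$ and $Y_{\epsilon'}$ has at least $k_l/4$ singular values
  exceeding $a\beta/2$. Hence the left side of \eqref{eq:count} is at
  most $3k_l/4$ for at least half of all $\epsilon$. We sum over $l$ and
  average over $\epsilon$. This yields one $\epsilon$ for which
  \begin{equation}
    \label{eq:step}
    \sum_{l=1}^M\nu(1+q+p_\epsilon-z_lU,\tau')
    \leq\frac78\sum_{l=1}^M\nu(1+q-z_lU,\tau).
  \end{equation}
  Note that $e^{-CS}\tau\leq\tau'\leq\tau/2$ and
  $\|p_\epsilon\|_{C^j}\leq C_je^{CjS}\tau$.

  (iii) We start from $q=0$ and $\tau=e^{-LR}$ and repeatedly replace
  $(q,\tau)$ by $(q+p_\epsilon,\tau')$. Since $\tau$ is at least halved
  in each step, we always have $\|q\|_\infty\leq e^{-LR}/8$ and
  \[
    \|q\|_{C^j}\leq2C_je^{CjS-LR}\leq e^{-(L-1)R}
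  \]
  for large $R$. The sum on the right of \eqref{eq:step} is initially at
  most $CMR^{N/2}$, so it vanishes after at most $C\log R$ steps. As
  $S\log R=o(R)$, at that stage
  $\tau\geq e^{-LR-CS\log R}\geq e^{-(L+1)R}$. All the operators
  $1+q-z_lU$ are now bounded below by $\tau$. They have index zero, so
  they are invertible with the stated bound.
\end{proof}

\section{Completeness for generic potentials}
\label{sec:generic}
The initial values of the Floquet solutions are the generalised
eigenvectors of $U_m$ belonging to its non-zero eigenvalues $e^{-\mu T}$.
We denote their closed linear span by $E(m)$. The following description
of its complement is standard and only uses that $U_m$ is compact.

\begin{lemma}
  \label{lem:volterra}
  The space $E(m)^\perp$ is invariant under $U_m^*$, and the restriction
  of $U_m^*$ to it has spectral radius zero. Moreover, $g\in E(m)^\perp$
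  if and only if $\|U_m^{*n}g\|^{1/n}\to0$.
\end{lemma}
\begin{proof}
  We have $g\in E(m)^\perp$ if and only if $Pg=0$ for every Riesz
  projection $P$ of $U_m^*$ belonging to a non-zero eigenvalue. Hence
  $E(m)^\perp$ is invariant, and the restriction is a compact operator
  without non-zero eigenvalues. Conversely, $U_m^*$ is invertible on the
  range of $P$, so $\|U_m^{*n}g\|^{1/n}\to0$ forces $Pg=0$.
\end{proof}

We say that $u$ decays \emph{superexponentially} if
$e^{rt}\|u(t)\|\to0$ as $t\to\infty$ for every $r$. We can now prove our
main result.

\begin{theorem}
  \label{thm:generic}
  Let $N\geq1$, and let $\Omega$ and $\mathcal A(t)$ be as in
  Section~\ref{sec:period}. There is a dense $G_\delta$ set of $m\in X$
  for which the Floquet solutions of \eqref{eq:main} are complete and no
  non-zero solution decays superexponentially.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:volterra} the second property is completeness for
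  the adjoint equation, so we only need to prove the first. For
  $f\in L^2(\Omega)$ and $\varepsilon>0$ let
  \[
    O(f,\varepsilon):=\{m\in X\colon\dist(f,E(m))<\varepsilon\}.
  \]
  As $L^2(\Omega)$ is separable, Baire's theorem reduces our task to
  showing that these sets are open and dense.

  If $m\in O(f,\varepsilon)$, then $\|f-v\|<\varepsilon$ for some $v$ in
  the range of the Riesz projection for finitely many non-zero
  eigenvalues of $U_m$. By \eqref{eq:lipschitz} the same contour defines
  a Riesz projection $P'$ of $U_{m'}$ for $m'$ near $m$. We have
  $P'v\in E(m')$ and $P'v\to v$ as $m'\to m$. Hence $O(f,\varepsilon)$
  is open.

  To prove density we absorb the given potential into $c$ and fix
  $j\geq2$. We must find $m\in O(f,\varepsilon)$ with arbitrarily small
  norm in $C^j$. Put $L:=8j+10$. For a large integer $R$ take $q$ and
  $M$ from Theorem~\ref{thm:resolvent}. Let $m:=m_\lambda$ be as in
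  \eqref{eq:mlambda} with $\lambda:=e^{8R}$. Then
  \begin{equation}
    \label{eq:small}
    \|m\|_{C^j}\leq C_j\lambda^{j+1}\|q\|_{C^j}\leq C_je^{-R}.
  \end{equation}
  If $|z|=e^R$, then by Theorem~\ref{thm:limit} the operators
  $(1+q)(1-zU_m)$ and $1+q-zU$ differ by at most $Ce^{-(L+2)R}$. A
  Neumann series gives
  \begin{equation}
    \label{eq:points}
    \|(1-zU_m)^{-1}\|\leq4e^{(L+1)R}\qquad\text{if $z^M=e^{RM}$.}
  \end{equation}
  This set of points is invariant under complex conjugation. Therefore
  \eqref{eq:points} also holds for $U_m^*$, and for its restriction $K$
  to $E(m)^\perp$.

  For trace class operators we have
  $\|(1-zK)^{-1}\|\,|\det(1-zK)|\leq\prod_i(1+|z|s_i(K))$; see
  \cite[Theorem~V.5.1]{GK}. Here the determinant equals one by
  Lemma~\ref{lem:volterra}. Also $s_i(K)\leq s_i(U_m)$, which satisfies
  \eqref{eq:singular} uniformly in $R$ because of \eqref{eq:small}. Thus
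  $\|(1-zK)^{-1}\|\leq\exp(CR^{1+N/2})$ for $|z|=e^{2R}$. Since $M=R^N$,
  Cauchy's estimate shows that for large $R$
  \[
    e^{RM}\|K^M\|\leq\exp(CR^{1+N/2}-RM)\leq1.
  \]
  Let $n:=L+2$ and assume that $M>n$. Expanding the resolvents into
  power series we obtain
  \[
    K^n=(1-e^{RM}K^M)\frac1M\sum_{z^M=e^{RM}}z^{-n}(1-zK)^{-1}.
  \]
  Hence $\|K^n\|\leq8e^{-R}$. For every $v\in L^2(\Omega)$ it follows
  that
  \[
    \dist\bigl(U_m^nv,E(m)\bigr)
    =\sup_{g\in E(m)^\perp,\ \|g\|\leq1}|\langle v,K^ng\rangle|
    \leq8e^{-R}\|v\|.
  \]
  The exponent $n$ does not depend on $R$. As $U^*$ is injective, $U^n$
  has dense range, and we can fix $v$ with $\|f-U^nv\|<\varepsilon$. By
  \eqref{eq:lipschitz} and \eqref{eq:small} we have $U_m^nv\to U^nv$ as
  $R\to\infty$. Therefore $m\in O(f,\varepsilon)$ for all large $R$.
\end{proof}

\begin{remark}
  The proof of openness only involves the supremum norm of the
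  potential. Hence the theorem remains true if $X$ is replaced by the
  space of real $T$-periodic potentials of class $C^k$, for any integer
  $k\geq0$.
\end{remark}

\section{Exceptional values of a coupling parameter}
\label{sec:capacity}
If the principal part is the Laplacian and the dimension is low, then the
exceptional set is also small in a metric sense, and we need no
smoothness. In this section $\Omega$ is $\mathbb T^N$ or an arbitrary
bounded domain with Dirichlet boundary conditions. For
$\lambda\in\mathbb C$ we consider
\begin{equation}
  \label{eq:coupling}
  \partial_tu-\Delta u+\lambda Bu=0,\qquad Bu:=b\cdot\nabla u+mu,
\end{equation}
where $b$ and $m$ are bounded, measurable and $T$-periodic.

\begin{theorem}
  \label{thm:capacity}
  Suppose that {\upshape(a)} $N\leq5$ and $b=0$, or {\upshape(b)} $N=2$
  and $\divergence b$ is bounded. Then the Floquet solutions of
  \eqref{eq:coupling} are complete for all $\lambda$ outside a Borel set
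  of logarithmic capacity zero. In particular, they are complete for
  almost every real $\lambda$.
\end{theorem}
\begin{proof}
  The adjoint equation has the same form with parameter $\bar\lambda$.
  By Lemma~\ref{lem:volterra} it suffices to exclude superexponentially
  decaying solutions of \eqref{eq:coupling}. We put
  $(\alpha,\gamma):=(0,3/2)$ in case (a) and $(\alpha,\gamma):=(1/2,1)$
  in case (b). Then $\|Bv\|\leq C\|(1-\Delta)^\alpha v\|$.

  The operator $\mathcal L:=\partial_t-\Delta$ on
  $L^2\bigl(\Omega\times(\mathbb R/T\mathbb Z)\bigr)$ is normal. Its
  eigenvalues are $\zeta=a_j+ik\omega$, where $a_j$ are the eigenvalues
  of $-\Delta$, $k\in\mathbb Z$ and $\omega:=2\pi/T$. Let
  $G(\mu,\lambda):=\|(\mathcal L+\lambda B-\mu)^{-1}\|$, with the value
  $\infty$ if there is no inverse. For integers $R\geq2$ set
  \[
    I_R(\lambda):=\frac1R\int_R^{2R}\!\int_0^\omega
    \log^+G(r+iy,\lambda)\,dy\,dr.
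  \]

  (i) Fix $\Lambda>0$ and $\mu=r+iy$ with $R\leq r\leq2R$. We penalise
  the modes near $\mu$. Let $K:=C_1R^\alpha$, let $P$ be the spectral
  projection of $\mathcal L$ for $|\zeta-\mu|<K$, and let $n$ be its
  rank. The eigenvalues of $\mathcal L+2KP-\mu$ have modulus at least
  $\max\{K,|a_j-r|\}$. We can therefore choose $C_1\geq4$, independent
  of $R$ and $\mu$, such that
  $\|\lambda B(\mathcal L+2KP-\mu)^{-1}\|\leq1/2$ for
  $|\lambda|\leq4\Lambda$. Then
  $\mathcal L':=\mathcal L+2KP+\lambda B-\mu$ has an inverse of norm at
  most $2/K$, holomorphic in $\lambda$, and
  \[
    \mathcal L+\lambda B-\mu=(1-W)\mathcal L',\qquad
    W:=2KP\mathcal L'^{-1},\qquad\|W\|\leq4.
  \]
  Let $W_0$ be the restriction of $W$ to the range of $P$ and
  $d(\lambda):=\det(1-W_0)$, so that $|d|\leq5^n$. We have
  $(1-W)^{-1}=1+(1-W_0)^{-1}W$ and $\|(1-W_0)^{-1}\|\leq5^{n-1}/|d|$.
  Hence
  \[
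    \log^+G(\mu,\lambda)\leq\varphi(\lambda):=\log\frac{5^n}{|d(\lambda)|}.
  \]
  The function $\varphi$ is non-negative and superharmonic for
  $|\lambda|<4\Lambda$. For $\lambda=0$ the eigenvalues of $1-W_0$ are
  $(\zeta-\mu)/(\zeta-\mu+2K)$, so
  \begin{equation}
    \label{eq:origin}
    \varphi(0)\leq\sum_{|\zeta-\mu|<K}\log\frac{15K}{|\zeta-\mu|}.
  \end{equation}

  (ii) Let $\sigma$ be the equilibrium measure of a compact subset of
  $\{|\lambda|\leq\Lambda\}$ of positive capacity. Its logarithmic
  potential is locally bounded; see \cite{Ra}. We claim that
  $\int\varphi\,d\sigma\leq C_\sigma\varphi(0)$. By the Riesz
  decomposition it is enough to check this for positive harmonic
  functions and for the Green functions $g(\cdot\,,\xi)$ of the disc of
  radius $4\Lambda$. Harnack's inequality covers the former, and the
  latter if $|\xi|\geq2\Lambda$. If $|\xi|<2\Lambda$, then
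  $\int g(\cdot\,,\xi)\,d\sigma$ is uniformly bounded and
  $g(0,\xi)\geq\log2$.

  We now integrate \eqref{eq:origin} over $r$ and $y$. For each $j$ the
  sum over $k$ contributes at most the integral of $\log(15K/|\xi|)$
  over the disc $|\xi|<K$, which is $CK^2$. Only the $O(R^{N/2})$
  indices with $a_j\leq2R+K$ occur. Thus
  \[
    \int I_R\,d\sigma\leq CR^{N/2-1}K^2\leq CR^\gamma
  \]
  with $C$ depending on $\sigma$. By Fatou's lemma, the Borel set
  $\mathcal E$ on which $R^{-\gamma}I_R\to\infty$ contains no compact
  set of positive capacity. Hence it has capacity zero.

  (iii) Fix $\lambda\notin\mathcal E$ and suppose that a solution
  $u\neq0$ decays superexponentially. Constants may now depend on
  $\lambda$ and $u$. The function $F(z):=\sum_{k\geq1}z^ku(kT)$ is
  entire. Choose a smooth $\psi$ with $\psi(t)=0$ for $t\leq T/4$ and
  $\psi(t)=1$ for $t\geq T/2$. Let $w$ be the sum of all translates of
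  $e^{\mu t}\psi u$ by multiples of $T$. Then $w$ is periodic,
  $w(T)=F(e^{\mu T})$ and
  $(\mathcal L+\lambda B-\mu)w=e^{\mu t}\psi'u$ on $(0,T)$. On $(T/2,T)$
  the function $e^{-\mu t}w$ solves \eqref{eq:coupling}. Hence $\|w(T)\|$
  is at most $Ce^{rT}$ times the norm of $w$ in
  $L^2\bigl(\Omega\times(0,T)\bigr)$, and
  \[
    \|F(e^{\mu T})\|\leq Ce^{2rT}G(\mu,\lambda).
  \]
  We bound the subharmonic function $\log^+\|F\|$ on $|z|=e^{(R-1)T}$ by
  its Poisson integral over $|z|=e^{rT}$ and average over $r\in[R,2R]$.
  Cauchy's estimate then gives
  \begin{equation}
    \label{eq:contradiction}
    (R-1)kT+\log\|u(kT)\|\leq C\bigl(R+I_R(\lambda)\bigr)\leq CR^\gamma
  \end{equation}
  for all $k\geq1$ and infinitely many $R$.

  Since $Bu$ is locally square integrable in time, so are $\dot u$ and
  $\Delta u$ for $t>0$. Hence \eqref{eq:quotient} and \eqref{eq:log}
  remain valid, and $u(t)$ never vanishes. In case (b) this contradicts
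  \eqref{eq:contradiction} for a fixed large $k$. In case (a) the
  identity in \eqref{eq:quotient} even gives $\dot Q\leq C$, so
  $\log\|u(kT)\|\geq-Ck^2$. For $k=\lfloor\delta R\rfloor$ with small
  $\delta>0$ the left side of \eqref{eq:contradiction} then grows like
  $R^2$, again a contradiction.
\end{proof}

\section{Optimality of the restriction to generic potentials}
\label{sec:optimal}
We finally show that the exceptional set in Theorem~\ref{thm:generic} may
be non-empty. We first construct a system of two real equations whose
period map shifts the Fourier modes. Obtaining a shift from two
successive exchanges is the mechanism of the abstract example in
\cite{EZK} and of the systems in \cite{KZ}. The new point is that such a
shift can occur inside a smooth scalar equation.

\begin{example}
  \label{ex:system}
  Choose smooth real $T$-periodic functions $\beta_+$, $\beta_-$ and
  $\vartheta$ as follows. Within $[0,T]$ the functions $\beta_+$ and
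  $\beta_-$ have integral $\pi$ and support in $(T/8,3T/8)$ and
  $(5T/8,7T/8)$, respectively. On these intervals $\vartheta=1/2$ and
  $\vartheta=-1/2$, respectively, and $|\vartheta|\leq1/2$ everywhere.
  For $w\colon\mathbb T\times[0,\infty)\to\mathbb C$ consider
  \[
    \partial_tw=(\partial_x+i\vartheta)^2w+\beta_+J_+w+\beta_-J_-w,
    \qquad
    J_\pm w:=e^{\mp ix}\,\overline{(\partial_x\pm i/2)w}.
  \]
  If we identify $\mathbb C$ with $\mathbb R^2$, this is a system
  \begin{equation}
    \label{eq:system}
    \partial_tw=\partial_x^2w+P_1(x,t)\partial_xw+P_0(x,t)w
  \end{equation}
  with smooth $T$-periodic real $2\times2$ matrices $P_0$ and $P_1$.

  Let $e_n:=e^{inx}$ and $\xi:=n\pm1/2$. For $a\in\mathbb C$ we have
  $J_\pm(ae_n)=-i\xi\bar ae_{-n\mp1}$. On the span of $e_n$ and
  $e_{-n\mp1}$ both $J_\pm^2$ and $(\partial_x\pm i/2)^2$ equal
  $-\xi^2$. Since $\cos(\pi\xi)=0$, on this span
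  \[
    \exp(\pi J_\pm)=\xi^{-1}\sin(\pi\xi)J_\pm.
  \]
  Thus the first interval carries $\mathbb Ce_n$ onto
  $\mathbb Ce_{-n-1}$, and the second carries $\mathbb Ce_{-n-1}$ onto
  $\mathbb Ce_{n+2}$. At all other times the equation is diagonal.

  Take $w(0)=1$. Then $w(kT)$ is a non-zero multiple of $e_{2k}$. During
  the following period only the modes $n=2k$, $-2k-1$ and $2k+2$ are
  present, and they satisfy $|n+\vartheta|\geq k$. The operators
  $\exp(sJ_\pm)$ preserve the norm, so $\|w\|$ decays at rate at least
  $k^2$ in that period. Hence $\|w(t)\|\leq C\exp(-t^3/C)$.
\end{example}

\begin{theorem}
  \label{thm:counter}
  Let $\Omega=\mathbb T^N$ with $N\geq2$, or let $N\geq3$ and let
  $\Omega\subseteq\mathbb R^N$ be a smooth solid torus, that is, its
  closure is diffeomorphic to the product of $\mathbb T$ and a closed
  ball. Then there is an operator \eqref{eq:A} as in
  Section~\ref{sec:period} for which \eqref{eq:main} with $m=0$ has a
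  solution with
  \[
    0<\|u(t)\|\leq C\exp(-t^3/C)\qquad(t\geq0).
  \]
  The adjoint equation is of the same type, and the initial values of
  its Floquet solutions have a closed span of infinite codimension.
\end{theorem}
\begin{proof}
  Our class of operators is invariant under diffeomorphisms. We may
  therefore work on $\mathbb T\times\Sigma$, where $\Sigma$ is
  $\mathbb T^{N-1}$ or the unit ball in $\mathbb R^{N-1}$. We need two
  linearly independent real eigenfunctions $F=(F_1,F_2)$ of $-\Delta_y$
  on $\Sigma$ with a common eigenvalue $\kappa$, vanishing on
  $\partial\Sigma$. For every real $2\times2$ matrix $P$ we also need a
  first order operator $\mathcal D_P$ with smooth real coefficients on
  $\overline\Sigma$, linear in $P$, such that
  \begin{equation}
    \label{eq:intertwine}
    \mathcal D_P(v\cdot F)=(Pv)\cdot F\qquad(v\in\mathbb R^2).
  \end{equation}

  On the torus take $F:=(\cos y_1,\sin y_1)$. At each point $F$ and
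  $\partial_1F$ form an orthonormal basis of $\mathbb R^2$. Hence
  $\mathcal D_P:=(P^\top F\cdot F)+(P^\top F\cdot\partial_1F)\partial_1$
  satisfies \eqref{eq:intertwine}.

  On the ball put $y':=(y_1,y_2)$. Two eigenfunctions for the second
  Dirichlet eigenvalue are given by $F=h(y)y'$, where $h$ is a smooth
  function of $|y|^2$, positive in $\Sigma$, with a simple zero at
  $|y|=1$. Let
  \[
    \varrho:=y'\cdot P^\top y',\qquad
    V:=(P^\top y')\cdot\nabla_{y'}-\varrho\,y\cdot\nabla_y.
  \]
  Then $(V+\varrho)(v\cdot y')=(Pv)\cdot y'$ and
  $V|y|^2=2\varrho(1-|y|^2)$. The second identity shows that $(Vh)/h$ is
  smooth on $\overline\Sigma$. By the first,
  $\mathcal D_P:=V+\varrho-(Vh)/h$ satisfies \eqref{eq:intertwine}.

  Let $w$ be as in Example~\ref{ex:system} and let $a>0$. By
  \eqref{eq:system} and \eqref{eq:intertwine} the function
  $u(x,y,t):=e^{-a\kappa t}w(x,t)\cdot F(y)$ solves the scalar equation
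  \[
    \partial_tu=\partial_x^2u+a\Delta_yu
    +\mathcal D_{P_1(x,t)}\partial_xu+\mathcal D_{P_0(x,t)}u
  \]
  and satisfies the boundary condition. The coefficients of the mixed
  derivatives are bounded independently of $a$. For large $a$ the
  equation is therefore uniformly parabolic, and it can be written in
  the form \eqref{eq:main}. The decay of $u$ follows from that of $w$.

  The functions $u(kT)$, $k\geq0$, are linearly independent because they
  have different frequencies in $x$. By Lemma~\ref{lem:volterra},
  applied to the adjoint equation, they are orthogonal to the initial
  values of all its Floquet solutions.
\end{proof}

\end{document}
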